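\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\renewcommand{\epsilon}{\varepsilon}

\title{Almost all cubic graphs have linear packing chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em packing chromatic number} $\chi_p(G)$ is the least $k$ for which the vertices of $G$ can be colored with $1,\ldots,k$ so that vertices of color $i$ are pairwise at distance more than $i$. Balogh, Kostochka and Liu proved that for fixed $k$ and $g\geq 2k+2$, almost every cubic graph of girth at least $g$ has $\chi_p>k$. We find the order of magnitude: all but an exponentially small fraction of the $n$-vertex cubic graphs have $\chi_p>n/32$. The same holds among the cubic graphs of girth at least $g$, for every $g\leq(1-\epsilon)\log_2 n$. Exceptions do exist: for each $g\geq 7$, the minimum of $\chi_p$ over cubic graphs of girth at least $g$ is exactly $7$. We also prove that the maximum of $\chi_p$ over $n$-vertex cubic graphs is $(\gamma+o(1))n$ for a constant $\gamma>0$.
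\end{abstract}

\section{Introduction}

Call a set of vertices of a graph $G$ {\em $i$-independent} if its elements are pairwise at distance more than $i$ in $G$. A {\em packing $k$-coloring} splits $V(G)$ into classes $C_1,\ldots,C_k$, with $C_i$ being $i$-independent. The least $k$ for which this is possible is the {\em packing chromatic number} $\chi_p(G)$. The parameter is due to Goddard, Hedetniemi, Hedetniemi, Harris and Rall~\cite{GHHHR}, who asked how large it can be for a cubic graph of a given order. Sloper~\cite{S} showed that seven colors suffice for trees of maximum degree $3$, and that no finite number suffices for the infinite $4$-regular tree.

Cubic graphs with $\chi_p=13$ and with $\chi_p\geq14$ were found by Gastineau and Togni~\cite{GT} and by Bre\v sar, Klav\v zar, Rall and Wash~\cite{BKRW}. Balogh, Kostochka and Liu~\cite{BKL} then proved that there is no constant bound: for fixed $k\geq12$ and $g\geq 2k+2$, almost every cubic graph of girth at least $g$ has $\chi_p>k$. They suggested that the girth condition could be dropped. Bre\v sar and Ferme~\cite{BF} constructed subcubic graphs with fewer than $40\cdot2^k$ vertices and $\chi_p\geq 2k+9$. This logarithmic bound is the best published one that we know of for maximum degree $3$. For random $d$-regular graphs with $d\geq4$, we recall an announcement of a linear lower bound by A.~Clifton, for which we have no published reference.

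Our main result gives the right order of magnitude for cubic graphs and needs no girth condition (take $g=3$). Throughout, the order $n$ of a cubic graph is even.

\begin{theo}\label{main}
There is $c>0$ with the following property. Let $\epsilon>0$, let $n$ be sufficiently large in terms of $\epsilon$, and let $3\leq g\leq(1-\epsilon)\log_2n$. Then among the labeled $n$-vertex cubic graphs $G$ of girth at least $g$, all but a fraction $e^{-cn}$ satisfy
$$\chi_p(G)>\frac n{32}.$$
\end{theo}

One might hope that large girth by itself forces many colors. This is false, and we determine exactly how many colors it forces.

\begin{theo}\label{seven}
Every cubic graph of girth at least $7$ has $\chi_p\geq7$. If $36$ divides $n$ and $7\leq g\leq\log_2n-8$, then some $n$-vertex cubic graph of girth at least $g$ has $\chi_p=7$.
\end{theo}

Our third result answers the question of Goddard et al.\ asymptotically, up to the value of a constant.

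\begin{theo}\label{limit}
Let $f(n)$ be the maximum of $\chi_p(G)$ over $n$-vertex cubic graphs $G$. Then $f(n)/n$ tends to a limit $\gamma$, and $1/32\leq\gamma\leq2/3$.
\end{theo}

The proof of Theorem~\ref{main} follows the plan of~\cite{BKL}: colors $1$, $2$, $4$ are treated together and the others one at a time. The estimates in~\cite{BKL} leave about $0.38\%$ of the vertices uncolored. Together with control of the colors that grow with $n$, they would already give a linear bound with a smaller constant. The larger constant comes mainly from a joint first moment calculation for colors $1$, $2$, $4$.

Section~2 sets up the configuration model. Section~3 bounds single color classes, including those of unbounded index, and Section~4 contains the joint calculation. The three theorems are proved in Sections~5, 6 and~7.

\section{Preliminaries}

\subsection{Notation}
We write $B_G(v,r)$ for the set of vertices at distance at most $r$ from $v$ in $G$. In a multigraph, loops and pairs of parallel edges are cycles of lengths $1$ and $2$. Put $\eta(z)=-z\ln z$, with $\eta(0)=0$. We use repeatedly that $\chi_p$ does not increase on passing to a subgraph.

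\subsection{The configuration model}
We use the model of Bollob\'as~\cite{B1}. Each of $n$ vertices carries three {\em points}, and $F$ is chosen uniformly from the $(3n-1)!!$ {\em pairings} of the $3n$ points. The pairs of $F$ are the edges of a cubic multigraph $\pi(F)$. Each simple cubic graph comes from exactly $6^n$ pairings. A property is {\em rare} if, for some $c>0$ and all large $n$, the probability that $\pi(F)$ is simple and has the property is at most $e^{-cn}$.

\begin{lemma}\label{pair}
Suppose $M\leq 3n$ points have four types, called {\em out}, {\em in}, $1$ and $0$, and that these types occur $tM$, $tM$, $pM$ and $qM$ times. Call a pairing of the points {\em compatible} if it matches the out-points with the in-points and matches no two points of type $1$. A random pairing is compatible with probability $0$ if $p>q$, and otherwise with probability at most $n^{O(1)}e^{M\psi}$, where
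$$\psi=t\ln t+q\ln q-\tfrac12(q-p)\ln(q-p).$$
\end{lemma}

\begin{proof}
Every point of type $1$ must be matched to a point of type $0$. So for $p\leq q$ there are
$$(tM)!\cdot\frac{(qM)!}{((q-p)M)!}\cdot((q-p)M-1)!!$$
compatible pairings. Divide by $(M-1)!!$ and apply Stirling's formula, using $2t+p+q=1$.
\end{proof}

\begin{defn}
A vertex $v$ of a graph $G$ is {\em $k$-ordinary} if $B_G(v,k)$ induces a tree.
\end{defn}

\begin{lemma}\label{ordinary}
For fixed $k$ and $\delta>0$, it is rare that more than $\delta n$ vertices fail to be $k$-ordinary.
\end{lemma}

\begin{proof}
Let $L=2k+1$, and take a maximal family of vertex-disjoint cycles of length at most $L$. If $v$ is not $k$-ordinary, then $B_G(v,k)$ contains a cycle of length at most $L$, so $v$ is within distance $k$ of the family. Hence the event implies that there are $m=\lfloor\delta'n\rfloor$ disjoint such cycles, for some constant $0<\delta'<1/L$.

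A cycle of length $\ell$ can be specified in at most $(6n)^\ell$ ways. Any $e\leq n$ prescribed pairs lie in $F$ with probability at most $n^{-e}$. So the expected number of families of $m$ disjoint cycles of length at most $L$ is at most $(L6^L)^m/m!=e^{-\Omega(n\ln n)}$.
\end{proof}

\subsection{Switchings and girth}
To {\em switch} edges $uv$ and $u'v'$ is to replace them by $uv'$ and $u'v$. Removing short cycles in this way is classical; see~\cite{ES,MWW}. Call two edges {\em $g$-far} if every end of one is at distance at least $g$ from every end of the other. In a cubic multigraph, fewer than $2^{g+2}$ edges fail to be $g$-far from a given edge.

\begin{lemma}\label{switch}
Switch two $g$-far edges $uv$ and $u'v'$ of a multigraph $G$. Then every new cycle of length less than $g$ has length $|Z|+|Z'|$, where $Z$ and $Z'$ are cycles of $G$ through $uv$ and $u'v'$, respectively.
\end{lemma}

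\begin{proof}
Deleting the new edges from such a cycle leaves one or two paths of $G$. These are too short to join $\{u,v\}$ to $\{u',v'\}$. So there are two paths, one from $u$ to $v$ and one from $u'$ to $v'$. Close them up with $uv$ and $u'v'$.
\end{proof}

\begin{lemma}\label{girth}
Fix $\epsilon>0$. Uniformly for $3\leq g\leq(1-\epsilon)\log_2n$, the probability that $\pi(F)$ has girth at least $g$ is $e^{-o(n)}$.
\end{lemma}

\begin{proof}
Call a cycle {\em short} if its length is less than $g$. The expected number of cycles of length $\ell$ is
$$\frac{2^\ell}{2\ell}\prod_{j=0}^{\ell-1}\frac{3(n-j)}{3n-2j-1}\leq2^\ell.$$
So at least half of all pairings have at most $z=2n^{1-\epsilon}$ short cycles. Take such a pairing and an edge on a short cycle. Since $gz+2^{g+2}=o(n)$, some edge is $g$-far from it and lies on no short cycle. By Lemma~\ref{switch}, switching these two edges reduces the number of short cycles.

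After at most $z$ switchings the girth is at least $g$. A given pairing can be reached by at most $z$ switchings from at most $(3n^2)^z=e^{o(n)}$ pairings, and the lemma follows.
\end{proof}

\section{Bounds for single color classes}

For $j\geq0$ let $\nu_{2j}=3\cdot2^j-2$ and $\nu_{2j+1}=4\cdot2^j-2$. Thus $\nu_1,\nu_2,\ldots$ is the sequence $2,4,6,10,14,22,30,46,62,94,126,\ldots$. Let $u_i=1$ for even $i$ and $u_i=3/2$ for odd $i$. For $i\geq2$ and $0\leq x\leq1/\nu_i$, define
$$s_i(x)=\eta(x)+u_i\,\eta(1-\nu_ix)-\left(u_i+\tfrac12\right)\eta(1-\nu_{i-1}x).$$

\begin{defn}
A {\em $j$-forest} with root set $C$ is a set of pairs of points that forms vertex-disjoint trees, one rooted at each vertex of $C$, in which all leaves have depth $j$ and all other vertices have degree $3$. A point not used by these pairs is {\em free}.
\end{defn}

Suppose that $C$ is $i$-independent in $\pi(F)$ and consists of $j$-ordinary vertices, where $j=\lfloor i/2\rfloor$. Then the balls of radius $j$ around the vertices of $C$ form a $j$-forest. If $i$ is odd, then moreover no edge joins two leaves. The next count is the one in~\cite{BKL}; see also Beis, Duckworth and Zito~\cite{BDZ}. We include the short derivation.

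\begin{lemma}\label{forest}
Fix $j\geq1$. The expected number of $j$-forests in $F$ with $xn$ roots is at most $n^{O(1)}e^{ns_{2j}(x)}$. The expected number of those in which no pair of $F$ joins two leaves is at most $n^{O(1)}e^{ns_{2j+1}(x)}$.
\end{lemma}

\begin{proof}
The forest has $e=(\nu_{2j}-1)xn$ edges, and $2e=3\nu_{2j-1}xn$. Choose the roots, and then attach the other $e$ vertices in breadth-first order, choosing one of three points on each. The first expectation is therefore
$$\frac{n!\;3^e}{(xn)!\,(n-\nu_{2j}xn)!}\cdot\frac{(3n-2e-1)!!}{(3n-1)!!},$$
and Stirling's formula gives the first bound.

Given the forest, the free points are paired uniformly. There are $Pn$ of them on leaves and $Qn$ elsewhere, where $P=3\cdot2^jx$ and $Q=3(1-\nu_{2j}x)$. Note that $Q-P=3(1-\nu_{2j+1}x)$ and $Q+P=3(1-\nu_{2j-1}x)$. By Lemma~\ref{pair} with $t=0$, forbidding pairs between leaves adds
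$$-3\eta(1-\nu_{2j}x)+\tfrac32\eta(1-\nu_{2j+1}x)+\tfrac32\eta(1-\nu_{2j-1}x)$$
to the exponent $s_{2j}(x)$. The sum is $s_{2j+1}(x)$.
\end{proof}

Put $b_i=i/2^{i+1}$ for $i\geq12$, and define the remaining $b_i$ by the following table. Its last row is rounded to the nearest integer.
\begin{center}
\begin{tabular}{c|cccccccc}
$i$&3&5&6&7&8&9&10&11\\ \hline
$b_i$&0.1392&0.0499&0.0299&0.0180&0.0106&0.0062&0.0036&0.0021\\
$10^4s_i(b_i)$&$-11$&$-7$&$-10$&$-9$&$-7$&$-5$&$-7$&$-10$
\end{tabular}
\end{center}
With $J=\{3,5,6,7,\ldots\}$ we have
\begin{equation}\label{sumb}
\sum_{i\in J}b_i=0.2595+\frac{13}{4096}<0.26268.
\end{equation}

\begin{corl}\label{single}
For fixed $i\in J$ and $k\geq i$, it is rare that some $i$-independent set contains more than $b_in$ vertices that are $k$-ordinary.
\end{corl}

\begin{proof}
Apply Lemma~\ref{forest} with $xn=\lceil b_in\rceil$. By continuity, it is enough to show that $s_i(b_i)<0$. The table shows this for $i\leq11$.

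For $i\geq12$, use the expansion $\eta(1-z)=z-\sum_{m\geq2}z^m/(m(m-1))$. The numbers $d_m=u_i\nu_i^m-(u_i+\frac12)\nu_{i-1}^m$ are positive, with $d_1=1$ and $d_2=3\cdot2^i-2$. Hence
$$s_i(x)\leq x\left(1-\ln x-(3\cdot2^{i-1}-1)x\right).$$
At $x=b_i$ the bracket equals $(1+\ln2+b_i-\ln i)+(\ln2-\frac34)i$, and both summands are negative.
\end{proof}

Colors that grow with $n$ need a different argument. A random cubic graph is disconnected with a probability that is only polynomially small, so we allow a small exceptional set. The counting step below is the standard one of Bollob\'as~\cite{B2}.

\begin{lemma}\label{tail}
Fix $0<\delta<1/4$. Unless a rare event occurs, a simple graph $G=\pi(F)$ has a set $X$ of at most $\delta n$ vertices such that, for every $i$, each $i$-independent set has at most $1+1.01^{-\lfloor i/2\rfloor}n$ vertices outside $X$.
\end{lemma}

\begin{proof}
Call a vertex set $Y$ {\em poor} if $|Y|\leq n/2$ and fewer than $0.03|Y|$ edges leave it. We first show that it is rare to have a poor set of size at least $\delta n$.

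A given set of $2y$ points is paired within itself with probability $\binom{3n/2}{y}/\binom{3n}{2y}\leq\binom{3n/2}{y}^{-1}$. Let $h(z)=\eta(z)+\eta(1-z)$. The expected number of sets of $m=xn\leq n/2$ vertices with exactly $j<0.03m$ leaving edges is at most
$$\binom nm\binom{3m}j\binom{3n/2}{(3m-j)/2}^{-1}\leq n^{O(1)}\exp\left(n\left[h(x)+3xh(0.01)-\tfrac32h(0.99x)\right]\right).$$
By concavity, $h(0.99x)\geq0.99h(x)$ and $h(x)\geq2x\ln2$. Since $3h(0.01)<0.17$, the square bracket is less than $-x/2$. Summing over $j$ and over $m\geq\delta n$ proves the claim.

Now suppose that all poor sets have size less than $\delta n$. Let $X$ be a largest poor set, or $X=\emptyset$ if there is none. If $Y$ is nonempty, disjoint from $X$, and of size at most $\delta n$, then $X\cup Y$ is not poor. So at least $0.03|Y|$ edges leave $Y$ in $G-X$.

Let $v\notin X$. The balls around $v$ in $G-X$ grow by a factor of at least $1.01$ in each step until their size exceeds $\delta n$. From then on, the balls around $v$ in $G$ grow at this rate until their size exceeds $n/2$. So for every $r$, either $|B_G(v,r)|\geq1.01^r$ or $|B_G(v,r)|>n/2$. The lemma follows, because the balls of radius $\lfloor i/2\rfloor$ around the vertices of an $i$-independent set are disjoint.
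\end{proof}

\section{A joint bound for colors 1, 2 and 4}

\begin{lemma}\label{joint}
Let $\sigma=0.706$. It is rare that there are disjoint sets $C_1,C_2,C_4$ such that each $C_i$ is $i$-independent, all vertices of $C_4$ are $2$-ordinary, and $|C_1\cup C_2\cup C_4|\geq\sigma n$.
\end{lemma}

\begin{proof}
We first expose the $2$-forest around $C_4$, and then count the choices of $C_1$ and $C_2$ with weights. Fix a $2$-forest with $xn$ roots; necessarily $x\leq1/10$. It divides the vertices into {\em pieces}: $xn$ trees, each with $10$ vertices and $12$ free points, and $(1-10x)n$ single vertices, each with $3$ free points. Given that the forest lies in $F$, its $M=(3-18x)n$ free points are paired uniformly.

\medskip\noindent{\bf Step 1: labelings.}
Give label $1$ to the vertices of $C_1$, label $2$ to those of $C_2$, and label $0$ to all others, including the roots. A free point has type {\em out} if its vertex has label $2$, and type {\em in} if it is paired with an out-point. Otherwise its type is the label of its vertex. If $\pi(F)$ is simple, then the labels and types satisfy two conditions:
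\begin{itemize}
\item[(a)] no edge of the forest joins two vertices with label $1$;
\item[(b)] for each vertex $v$, the number of in-points on $v$, plus the number of vertices with label $2$ among $v$ and its neighbors in the forest, is at most $1$.
\end{itemize}
Moreover, the pairing of the free points is compatible in the sense of Lemma~\ref{pair}.

By a {\em labeling} we mean any assignment of labels and types that satisfies (a) and (b), in which the roots have label $0$, all free points on vertices with label $2$ are out-points, and every other free point is an in-point or has the label of its vertex as its type. These conditions concern each piece separately.

\medskip\noindent{\bf Step 2: weights.}
Let $\lambda\geq1$, $\alpha,\beta>0$ and $0<\omega<1$. The {\em weight} of a labeling is a product with a factor $\lambda$ for each vertex with label $1$ or $2$, a factor $\alpha$ for each out-point, $\beta$ for each in-point, and $\omega$ for each point of type $1$. The labelings of a single vertex have total weight
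$$Z_1=1+3\beta+\lambda(\omega^3+3\beta\omega^2+\alpha^3).$$
Now consider a tree. For a leaf whose parent does not have label $2$, the total weights for label $0$, for label $0$ or $1$, and for label $2$ are, respectively,
$$A_0=1+2\beta,\qquad A=A_0+\lambda(\omega^2+2\beta\omega),\qquad B=\lambda\alpha^2.$$
A child of the root together with its two leaves has total weight $U$ if the child has label $0$ or $1$, and $W$ if it has label $2$, where
$$U=A^2+2AB+\lambda(A_0^2+2A_0B),\qquad W=\lambda(1+\lambda\omega^2)^2.$$
At most one child of the root has label $2$. So the labelings of a tree have total weight
$$Z_T=U^3+3U^2W.$$

\medskip\noindent{\bf Step 3: the expectation.}
Only labelings with equally many out-points and in-points, and with $p\leq q$ in the notation of Lemma~\ref{pair}, can occur. The log-sum inequality gives
$$q\ln q\leq\frac{q-p}2\ln\frac{q-p}\omega+\frac{q+p}2\ln\frac{q+p}{2-\omega}.$$
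Since $q+p=1-2t$, it follows that $\psi\leq\kappa(t)+t\ln(\alpha\beta)+p\ln\omega$, where
$$\kappa(t)=t\ln\frac t{\alpha\beta}+\left(\frac12-t\right)\ln\frac{1-2t}{\omega(2-\omega)}.$$
The function $\kappa$ is convex. So its maximum $\kappa^*$ on a closed interval $I\subseteq[0,1/2]$ is attained at an endpoint.

Consider a labeling with $t\in I$ in which at least $(\sigma-x)n$ vertices have label $1$ or $2$. By Lemma~\ref{pair}, the probability that the pairing is compatible with it is at most $n^{O(1)}e^{M\kappa^*}\lambda^{-(\sigma-x)n}$ times its weight. The weights of all labelings sum to $Z_T^{xn}Z_1^{(1-10x)n}$. Now sum over the forests, using Lemma~\ref{forest}. The probability that $\pi(F)$ is simple and has sets as in the statement, with $|C_4|=xn$ and $t\in I$, is at most
$$n^{O(1)}\exp\left(n\left[s_4(x)+\Lambda x+K\right]\right),$$
where
$$\Lambda=\ln Z_T-10\ln Z_1-18\kappa^*+\ln\lambda,\qquad K=\ln Z_1+3\kappa^*-\sigma\ln\lambda.$$

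\medskip\noindent{\bf Step 4: the parameters.}
For $0<x<1/10$,
$$s_4''(x)=-\frac1x-\frac{100}{1-10x}+\frac{54}{1-6x}<-50.$$
Let $x_0=0.072$, so that $s_4(x_0)\approx0.06395$ and $s_4'(x_0)\approx-5.008$. By Taylor's theorem, for all $x\in[0,1/10]$,
$$s_4(x)+\Lambda x+K\leq\Phi:=s_4(x_0)+\Lambda x_0+K+\frac{(\Lambda+s_4'(x_0))^2}{100}.$$
We take $\omega=0.02$ and cover $[0,1/2]$ by three intervals. The values of $\lambda,\alpha,\beta$ below are exact. The other entries are rounded values of the explicit expressions above.
\begin{center}
\small
\begin{tabular}{c|ccc|cccccc}
$I$&$\lambda$&$\alpha$&$\beta$&$\kappa^*$&$\ln Z_1$&$\ln Z_T$&$\Lambda$&$K$&$\Phi$\\ \hline
$[0,0.16]$&12500&0.019&0.15&1.61446&1.35731&38.3841&5.184&$-0.4593$&$-0.022$\\
$[0.16,0.22]$&8750&0.032&0.38&1.37903&1.86976&39.0414&4.598&$-0.4014$&$-0.005$\\
$[0.22,0.5]$&7000&0.054&1.25&1.00168&2.79778&42.2821&5.128&$-0.4479$&$-0.015$
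\end{tabular}
\end{center}
In each row $\Phi<-0.004$. A union bound over the three intervals and the at most $n$ values of $|C_4|$ completes the proof.
\end{proof}

\section{Proof of Theorem 1}

Let $\delta=10^{-5}$, and fix $k\geq12$ with $\sum_{i>k}1.01^{-\lfloor i/2\rfloor}<\delta$. Let $G=\pi(F)$ be simple. Suppose that none of the rare events of Lemmas~\ref{ordinary}, \ref{tail} and~\ref{joint} occurs, nor that of Corollary~\ref{single} for any $i\in J$ with $i\leq k$. Let $S$ be the set of $k$-ordinary vertices outside the set $X$ of Lemma~\ref{tail}. Then $|S|\geq(1-2\delta)n$.

Take a packing coloring of $G$ with $\chi_p(G)$ colors. Colors $1$, $2$ and $4$ cover at most $0.706n$ vertices of $S$. By~\eqref{sumb}, the other colors up to $k$ cover at most $0.26268n$. By Lemma~\ref{tail}, the colors above $k$ cover at most $\delta n+\chi_p(G)$. Therefore
$$\chi_p(G)\geq(1-0.706-0.26268-3\delta)n=0.03129n>\frac n{32}.$$

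We excluded a bounded number of rare events. So there is an absolute constant $c>0$ such that, for large $n$, the probability that $\pi(F)$ is simple and has $\chi_p\leq n/32$ is at most $e^{-2cn}$. Conditioned on having girth at least $g$, the graph $\pi(F)$ is uniform among the labeled cubic graphs of girth at least $g$. By Lemma~\ref{girth}, the conditional probability that $\chi_p\leq n/32$ is at most $e^{-2cn+o(n)}\leq e^{-cn}$. \qed

\section{Proof of Theorem 2}

\subsection{Six colors do not suffice}
Suppose that $C_1,\ldots,C_6$ is a packing coloring of an $n$-vertex cubic graph of girth at least $7$. Put $s=|C_1|+|C_2|$. We claim that every $4$-independent set $D$ disjoint from $C_1\cup C_2$ satisfies
\begin{equation}\label{bkl}
|D|\leq\frac n2-\frac{2s}3.
\end{equation}
This inequality comes from~\cite[Section 4]{BKL}; here is a proof. Let $L$ be the set of edges with no end in $C_1\cup C_2$, and let $Q$ be the set of vertices of $C_1$ with no neighbor in $C_2$. Exactly $|C_1|-|Q|$ edges join $C_1$ to $C_2$. So counting all edges gives $|L|+|Q|+|C_2|=3n/2-2s$.

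If $v\in D$ and $w$ is a neighbor of $v$, then $vw\in L$, or $w\in Q\cup C_2$, or $w$ has a neighbor in $C_2$. The balls of radius $2$ around the vertices of $D$ are disjoint and induce trees. So we obtain $3|D|$ distinct elements of $L\cup Q\cup C_2$, which proves~\eqref{bkl}.

For $v\in C_3$, nine edges have an end within distance $1$ of $v$, and no edge is counted for two vertices $v$. Hence $|C_3|\leq n/6$. In the same way, radius $2$ gives $21$ edges, so $|C_5|\leq n/14$. Balls of radius $3$ have $22$ vertices, so $|C_6|\leq n/22$. Apply~\eqref{bkl} to $C_4$ and to $C_5$, and average the two bounds on $|C_5|$. We get the contradiction
$$n\leq s+\frac32\left(\frac n2-\frac{2s}3\right)+\frac n{28}+\frac n6+\frac n{22}=\frac{461}{462}\,n.$$

\subsection{Seven colors can suffice}
We build a periodic coloring, modeled on Sloper's coloring of binary trees~\cite{S}. Let $R$ be the cubic multigraph obtained from a cycle $y_1y_2y_3y_4$ by doubling $y_1y_2$ and $y_3y_4$. Color $y_1,y_3$ with $2$ and $y_2,y_4$ with $3$. Mark the two edges of each parallel pair with $4$ and $5$, mark $y_2y_3$ with $6$, and mark $y_4y_1$ with $7$.

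Take three copies of $R$, and subdivide every edge by a vertex of color $1$. For each of the six edges $e$ of $R$, add a vertex joined to the three vertices that subdivide the copies of $e$, and color it with the mark of $e$. The result is a cubic bipartite graph $G_0$ on $36$ vertices, one side of which is the class of color $1$.

We claim that no non-backtracking walk of length between $1$ and $i$ in $G_0$ has both ends of color $i$, even if the ends coincide. This is clear for $i=1$. For $i\geq2$ such a walk has length $2$, $4$ or $6$.
\begin{itemize}
\item Length $2$ is impossible, since the three neighbors of a vertex of color $1$ have different colors.
\item A walk of length $4$ with $i\geq4$ gives two distinct adjacent edges of $R$ with mark $i$. There are no such edges.
\item A walk of length $6$ with $i\in\{6,7\}$ gives edges $e,e'$ with mark $i$ in one copy of $R$, and an edge different from both that joins an end of $e$ to an end of $e'$. Only one edge of $R$ has mark $i$, so $e=e'$. But this edge has no parallel edge.
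\end{itemize}

Let $m=n/36$. An {\em $m$-lift} of $G_0$ is obtained by replacing each vertex by $m$ copies, and each edge by a perfect matching between the corresponding sets of copies. A path in a lift projects to a non-backtracking walk in $G_0$. So every lift inherits a packing $7$-coloring.

Choose an $m$-lift of maximum girth $\ell$, and subject to this with the fewest cycles of length $\ell$. Suppose that $\ell<g$, and let $uv$ be an edge on a cycle of length $\ell$. Since $m\geq2^{g+2}$, the matching that contains $uv$ has an edge $u'v'$ that is $g$-far from $uv$, where $u$ and $u'$ are copies of the same vertex. Switching these edges gives another $m$-lift and destroys a cycle of length $\ell$. By Lemma~\ref{switch}, every new cycle has length at least $\min\{g,2\ell\}>\ell$. This contradicts the choice of the lift. So the lift has girth at least $g$, and by the first part its packing chromatic number is exactly $7$. \qed

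\section{Proof of Theorem 3}

We will join many copies of one graph by a binary tree. This idea is taken from Bre\v sar and Ferme~\cite{BF}.

\begin{lemma}\label{tree}
Let $H$ be a subcubic graph, let $P$ be a nonempty set of vertices of degree $2$, and let $S$ be a set of vertices, each within distance $D\geq1$ of $P$. Suppose that any sets $C_1,\ldots,C_{2D-1}$, with $C_i$ being $i$-independent in $H$, miss at least $u$ vertices of $S$. Then $H$ is contained in a subcubic graph $H^+$ with
$$\chi_p(H^+)\geq u-4|P|.$$
This graph has $|P|+O(1+\log|P|)$ new vertices. All but $O(1+\log|P|)$ of the vertices that are new or in $P$ have degree $3$ in $H^+$.
\end{lemma}

\begin{proof}
Add a rooted tree whose level $0$ is $P$ and whose level $j$ has $\lceil|P|/2^j\rceil$ vertices, for $j\leq\lceil\log_2|P|\rceil$. Every vertex on a level $j\geq1$ has two children on level $j-1$, except that one vertex per level may have a single child.

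Every vertex of $S$ is within distance $D+j$ of level $j$, where the root serves for all $j$ above the top level. So each of the colors $2D+2j$ and $2D+2j+1$ appears on at most $|P|/2^j+1$ vertices of $S$. Summing over the colors from $2D$ to $\chi_p(H^+)$ gives $u\leq4|P|+\chi_p(H^+)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 3.}]
Let $\gamma=\limsup f(n)/n$. By Theorem~\ref{main}, $\gamma\geq1/32$. By Brooks' theorem, a connected cubic graph other than $K_4$ has an independent set that contains a third of its vertices. Color this set with $1$ and give every other vertex its own color. Treating components separately, we get $f(n)\leq2n/3+O(1)$, so $\gamma\leq2/3$. It remains to show that $\liminf f(n)/n\geq\gamma$.

Fix a positive integer $R$, and let $\epsilon=(1+\frac12+\ldots+\frac1R)^{-1}$. Let $G$ be an $n$-vertex cubic graph with $\chi_p(G)>R$. We color $G$ greedily, in {\em decreasing} order of colors. Put $V_R=V(G)$. For $r=R,R-1,\ldots,1$, let $P_r$ be a largest subset of $V_r$ that is $r$-independent in $G$, and put $V_{r-1}=V_r\setminus P_r$. The sets $P_r$ are disjoint, so $|P_r|\leq\epsilon n/r$ for some $r$. For this $r$, let $S=V_r$ and $P=P_r$. Then:
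\begin{itemize}
\item[(i)] Any partial packing coloring of $G$ with colors $1,\ldots,r$ misses at least $\chi_p(G)-R$ vertices of $S$. Indeed, $V(G)\setminus S$ is covered by colors $r+1,\ldots,R$, and each missed vertex can be given a new color. In particular, $S$ and $P$ are nonempty.
\item[(ii)] Every vertex of $S$ is within distance $r$ of $P$. For $i\geq r$, every $i$-independent subset of $S$ has at most $|P|$ elements.
\end{itemize}

Form $H$ from $G$ by subdividing one edge at each vertex of $P$, and let $P'$ be the set of the $|P|$ new vertices. In $H$, every vertex of $S$ is within distance $D=r+1$ of $P'$.

Let $C\subseteq S$ be $i$-independent in $H$. Suppose that two vertices of $C$ are at distance at most $i$ in $G$. A shortest path between them uses a subdivided edge. So one of the two vertices is, in $H$, within distance $(i-1)/2$ of an end of a subdivided edge. Each of the at most $2|P|$ ends has at most one vertex of $C$ this close to it. Thus $C$ becomes $i$-independent in $G$ after at most $2|P|$ vertices are deleted.

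Together with (i) and (ii), this shows that in $H$ the colors $1,\ldots,2r+1$ always miss at least
$$\chi_p(G)-R-2(2r+1)|P|-(r+1)|P|$$
vertices of $S$. Apply Lemma~\ref{tree} to the disjoint union of $m$ copies of $H$, with the copies of $P'$ and of $S$. Since $(5r+7)|P|\leq12\epsilon n$, we obtain a subcubic graph with
$$\chi_p\geq m\left(\chi_p(G)-R-12\epsilon n\right).$$
For fixed $G$, it has at most $(1+2\epsilon)nm+O(\log m)$ vertices, and only $O(\log m)$ of them have degree less than $3$. Make it cubic by attaching, for each missing edge, a copy of $K_4$ with one subdivided edge. This adds $O(\log m)$ vertices. By adding one more cubic component we can reach any even order that is larger by at least $4$. Hence
$$\liminf_{N\to\infty}\frac{f(N)}N\geq\frac{\chi_p(G)/n-R/n-12\epsilon}{1+2\epsilon}.$$
Let $G$ run through graphs with $n\to\infty$ and $\chi_p(G)/n\to\gamma$. Then let $R\to\infty$, so that $\epsilon\to0$.
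\end{proof}

\bigskip\noindent
{\bf Remark.} The constant $1/32$ is not optimal, and we have not determined $\gamma$. We expect that $\chi_p(G)/n$ converges in probability for a random cubic graph $G$, but we have not proved this. Our results also leave open whether $\chi_p$ is bounded on planar subcubic graphs; see~\cite{BF}.

\end{document}
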